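\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.28in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theoremannounce}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{acknowledgement}{Acknowledgement}
\newtheorem*{convention}{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LCA}{\mathsf{LCA}_{\mathfrak{A}}}
\newcommand{\CG}{\mathsf{LCA}_{\mathfrak{A},cg}}
\newcommand{\fg}{\operatorname{mod}}
\newcommand{\Nen}{\mathrm{Nen}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\dbl}[1]{\langle\langle #1\rangle\rangle}

\begin{document}
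\title{The relative $K$-group in the ETNC via Haar functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling has given an explicit map from the Bass--Swan relative $K$-group of an order to Nenashev's $K_1$ of its locally compact modules, and has shown that it is an isomorphism for regular orders. We give a short proof of this theorem by writing down the equivariant Haar measure as a determinant functor. The proof needs no localization theorem and no prior knowledge of the $K$-theory of locally compact modules. It also gives a formula for the inverse map.
\end{abstract}
\maketitle

Fix an order $\A$ in a finite-dimensional semisimple $\mathbb{Q}$-algebra $A$, and put $A_\R:=A\otimes_{\mathbb{Q}}\R$. The equivariant Tamagawa numbers of Burns and Flach \cite{BF} are elements of the group $K_0(\A,\R)$, whose generators are triples
\[
[P,\varphi,Q],\qquad \varphi\colon P_\R\overset{\sim}{\longrightarrow}Q_\R,
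\]
with $P$ and $Q$ finitely generated projective over $\A$. To such a triple Braunling \cite{B2} attaches a double exact sequence $\dbl{P,\varphi,Q}$ in the exact category $\LCA$ of locally compact $\A$-modules. We recall it in \S\ref{sect_map}. The purpose of this note is a simpler proof of his main result.

\begin{theoremannounce}[Braunling]
For every order $\A$, the rule $[P,\varphi,Q]\mapsto\dbl{P,\varphi,Q}$ defines a homomorphism
\[
\vartheta\colon K_0(\A,\R)\longrightarrow K_1(\LCA)
\]
between the Bass--Swan and Nenashev presentations. It is bijective whenever $\A$ is regular.
\end{theoremannounce}

In \cite{B2} the relations are checked by a succession of $(3\times3)$-diagrams. Bijectivity is deduced from the long exact sequence for $K_\ast(\LCA)$ of \cite{B1}, after computing its boundary map in the Gillet--Grayson model. That sequence goes back to Clausen \cite{Cl} for $\A=\Z$, and its construction in \cite{B1} rests on a structure theory for $\LCA$ and on Schlichting's localization theorem. The shortest construction known to us is due to Braunling, Henrard and van Roosmalen \cite{BHR}. It uses successive localizations, one-sided exact categories and their exact hulls, and it does not treat the map $\vartheta$. The variant for Gorenstein orders in \cite{B3} follows the method of \cite{B2}. We use neither the long exact sequence nor any lemma from these proofs.\medskip

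What takes their place?\medskip

A Haar measure on a locally compact abelian group is determined on any open, compactly generated subgroup $U\cong\R^a\oplus\Z^b\oplus(\text{compact})$. A Haar measure on $U$ in turn amounts to one on the vector space $U_\R=\R^{a+b}$. Both statements remain true for an arbitrary determinant functor on $\LCA$. They come from the exact sequences
\[
U\into M\onto(\text{discrete})\qquad\text{and}\qquad U\into U_\R\oplus bU\onto(\text{compact}),
\]
where $bU$ is the Bohr compactification, because the Eilenberg swindle removes the discrete and the compact terms. So every determinant functor is determined by data on finitely generated modules over $A_\R$ and $\A$. The universal such data lead to $K_0(\A,\R)$.

The two assertions above are Theorem \ref{thm_welldef} and Theorem \ref{thm_iso}. From $K$-theory we take only three general results in degrees $0$ and $1$: the Bass--Swan exact sequence, the description of $K_0$ and $K_1$ by the universal determinant functor, and the resolution theorem. We do not reprove the results of \cite{B1,BHR} on higher $K$-groups.

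\begin{acknowledgement}
The view of the Haar measure as a universal determinant functor, and its normalization by swindles, come from \cite{Cl} and \cite[\S2]{B1}. Comparing discrete, compactly generated and vector modules is also the plan of \cite{B1}, where it is carried out for spectra. Our limit over open submodules is modelled on Kapranov's determinantal theories \cite{Ka}; compact open subgroups play a similar role in \cite{B4}. The second half of Lemma \ref{lem_universal} is a form of \cite[Proposition 2.5]{BF}. The contribution of this note is the direct construction in \S\ref{sect_haar}, together with the use of the Bohr compactification to show that it gives all determinant functors.
\end{acknowledgement}

\section{The presentations and determinant functors}

\begin{convention}
Modules are right modules, and $\fg(R)$ is the category of finitely generated $R$-modules. The order $\A$ is \emph{regular} if every object of $\fg(\A)$ has a finite projective resolution. An object of $\LCA$ is a locally compact Hausdorff abelian (LCA) group on which $\A$ acts by continuous endomorphisms. A sequence $M'\into M\onto M''$ is exact if it is algebraically exact, the first map is a closed embedding and the second is open; see \cite{HS,B1}. Objects of $\fg(\A)$ carry the discrete topology and objects of $\fg(A_\R)$ the real topology. Questions of size are settled by working in a universe.
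\end{convention}

\subsection{The two presentations}

The group $K_0(\A,\R)$ is generated by the triples $[P,\varphi,Q]$, subject to two relations.
\begin{enumerate}
\item[(A)] $[P,\varphi,Q]=[P',\varphi',Q']+[P'',\varphi'',Q'']$ whenever $P'\into P\onto P''$ and $Q'\into Q\onto Q''$ are exact sequences of projective $\A$-modules and $(\varphi',\varphi,\varphi'')$ is an isomorphism between their base changes to $A_\R$.
\item[(B)] $[P,\psi\varphi,S]=[P,\varphi,Q]+[Q,\psi,S]$.
\end{enumerate}
By \cite[Theorem 15.5]{Sw} there is an exact sequence
\begin{equation}\label{eq_swan}
K_1(\A)\longrightarrow K_1(A_\R)\longrightarrow K_0(\A,\R)\longrightarrow K_0(\A)\longrightarrow K_0(A_\R).
\end{equation}
Its inner maps send $\varphi\in\operatorname{GL}_n(A_\R)$ to $[\A^n,\varphi,\A^n]$, and $[P,\varphi,Q]$ to $[P]-[Q]$.

A \emph{double exact sequence} $\ell$ in an exact category $\mathsf{C}$ is a pair of exact sequences, called $\mathrm{Yin}$ and $\mathrm{Yang}$, on the same three objects. These generate a group $K_1(\mathsf{C})_\Nen$ with two kinds of relations. First, $\ell=0$ if $\mathrm{Yin}=\mathrm{Yang}$. Second, in a $(3\times3)$-diagram of double exact sequences whose Yin part and Yang part each commute, the alternating sum of the rows equals that of the columns. Nenashev \cite{Ne} proved that this group is $K_1(\mathsf{C})$.

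\subsection{Determinant functors}

A \emph{Picard groupoid} $(\mathsf{P},\otimes,\one)$ is a symmetric monoidal groupoid in which tensoring with any object is an equivalence. We suppress its associativity and unit constraints. Write $\pi_0\mathsf{P}$ for the group of isomorphism classes and $\pi_1\mathsf{P}:=\operatorname{Aut}(\one)$. Tensoring with $X$ identifies $\pi_1\mathsf{P}$ with $\operatorname{Aut}(X)$, compatibly with conjugation by isomorphisms.

A \emph{determinant functor} $d\colon\mathsf{C}\to\mathsf{P}$ is a functor on the isomorphisms of $\mathsf{C}$, together with a morphism
\[
d(\Sigma)\colon d(M)\longrightarrow d(M')\otimes d(M'')
\]
for every exact sequence $\Sigma\colon M'\into M\onto M''$, natural in isomorphisms of sequences. There are two axioms.
\begin{enumerate}
\item \textit{(Associativity)} For $M_1\into M_2\into M_3$, the two resulting morphisms from $d(M_3)$ to $d(M_1)\otimes d(M_2/M_1)\otimes d(M_3/M_2)$ agree.
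\item \textit{(Commutativity)} The morphisms attached to the two standard split sequences with middle term $M_1\oplus M_2$ differ by the symmetry of $\mathsf{P}$.
\end{enumerate}
The zero sequence identifies $d(0)$ with $\one$. By associativity, the sequences $0\into M\overset{1}{\onto}M$ and $M\overset{1}{\into}M\onto0$ then give the identity of $d(M)$.

An \emph{isomorphism} of determinant functors is a natural isomorphism compatible with the morphisms $d(\Sigma)$. A \emph{trivialization} is an isomorphism to the constant determinant functor $\one$. The objectwise tensor product of two determinant functors is again one, using the symmetry of $\mathsf{P}$. For a double exact sequence $\ell$ with middle term $M$, put
\[
d_\ast(\ell):=d(\mathrm{Yin})^{-1}\circ d(\mathrm{Yang})\ \in\ \operatorname{Aut}(d(M))=\pi_1\mathsf{P}.
\]

\begin{theorem}[Deligne, Nenashev, Muro--Tonks]\label{thm_deligne}
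Every exact category $\mathsf{C}$ has a determinant functor $u\colon\mathsf{C}\to V(\mathsf{C})$ with the following properties.
\begin{enumerate}
\item For every Picard groupoid $\mathsf{P}$, composition with $u$ is an equivalence from the category of symmetric monoidal functors $V(\mathsf{C})\to\mathsf{P}$ to that of determinant functors $\mathsf{C}\to\mathsf{P}$.
\item There are natural isomorphisms $K_i(\mathsf{C})\cong\pi_iV(\mathsf{C})$ for $i=0,1$, given by $u$ on the classes of objects and of automorphisms.
\item The map $u_\ast\colon K_1(\mathsf{C})_\Nen\to\pi_1V(\mathsf{C})$ is a well-defined isomorphism.
\end{enumerate}
\end{theorem}

For (1) and (2) see \cite[\S4]{De} or \cite{MTW}. Part (3) is Nenashev's theorem expressed in $V(\mathsf{C})$; see \cite{MT} for the comparison. (Topologically, $\mathrm{Yin}$ and $\mathrm{Yang}$ are two triangles with the same boundary in Waldhausen's $S_\bullet\mathsf{C}$. Up to orientation, Nenashev's class and $u_\ast(\ell)$ are both the sphere which they form.)

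It follows that $d_\ast$ is a homomorphism on $K_1(\mathsf{C})_\Nen$ for every $d$. It depends only on the isomorphism class of $d$, and $(G\circ d)_\ast=\pi_1(G)\circ d_\ast$ for symmetric monoidal $G$. We need one standard consequence of the axioms, also from \cite[\S4]{De}.

\begin{lemma}\label{lem_nine}
Let $(M_{ij})$ be a commutative $(3\times3)$-diagram with exact rows and columns. Decompose $d(M_{22})$ into the tensor product of the four corners, either by the middle row and then the outer columns, or by the middle column and then the outer rows. The results agree up to the symmetry exchanging $d(M_{13})$ and $d(M_{31})$.

In particular, an exact sequence $F'\into F\onto F''$ of exact functors into $\mathsf{C}$ gives an isomorphism of determinant functors $dF\cong dF'\otimes dF''$.
\end{lemma}

\begin{proof}
Let $S$ be the kernel of $M_{22}\onto M_{33}$, so that $S/M_{11}=M_{13}\oplus M_{31}$. By associativity, the two decompositions are those of the filtrations
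\[
M_{11}\into M_{21}\into S\into M_{22}\qquad\text{and}\qquad M_{11}\into M_{12}\into S\into M_{22}.
\]
They refine the decomposition of $M_{11}\into S\into M_{22}$ by the two split sequences of $S/M_{11}$. Now apply commutativity.
\end{proof}

\section{The comparison map}\label{sect_map}

Here $\A$ is any order. A finitely generated projective module $P$ gives an exact sequence
\[
\Lambda_P\colon\quad P\overset{\iota_P}{\into}P_\R\overset{q_P}{\onto}T_P
\]
with $T_P$ a compact torus. For discrete $D$ and compact $C$, write $\bigoplus D$ and $\prod C$ for the sum and the product of copies indexed by $\Z_{\geq0}$. These are again discrete and compact, respectively. Shifting the index gives exact sequences
\begin{equation}\label{eq_shift}
\textstyle D\into\bigoplus D\overset{s}{\onto}\bigoplus D\qquad\text{and}\qquad\prod C\overset{s}{\into}\prod C\onto C.
\end{equation}

\begin{definition}[\cite{B2}]
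The two halves of $\dbl{P,\varphi,Q}$ are the direct sums of the following two lists of exact sequences.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccc}
\multicolumn{5}{c}{\mathrm{Yin}}\\ \hline
0&\to&\bigoplus P&\overset{1}{\to}&\bigoplus P\\
P&\overset{\iota_P}{\to}&P_\R&\overset{q_P}{\to}&T_P\\
\prod T_P&\overset{1}{\to}&\prod T_P&\to&0\\
Q&\to&\bigoplus Q&\overset{s}{\to}&\bigoplus Q\\
\prod T_Q&\overset{s}{\to}&\prod T_Q&\to&T_Q
\end{array}
\qquad
\begin{array}{ccccc}
\multicolumn{5}{c}{\mathrm{Yang}}\\ \hline
P&\to&\bigoplus P&\overset{s}{\to}&\bigoplus P\\
\prod T_P&\overset{s}{\to}&\prod T_P&\to&T_P\\
0&\to&\bigoplus Q&\overset{1}{\to}&\bigoplus Q\\
Q&\xrightarrow{\varphi^{-1}\iota_Q}&P_\R&\xrightarrow{q_Q\varphi}&T_Q\\
\prod T_Q&\overset{1}{\to}&\prod T_Q&\to&0
\end{array}
\]
Corresponding terms of $\mathrm{Yin}$ and $\mathrm{Yang}$ are identified by matching the summands of the same name.
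\end{definition}

\begin{theorem}\label{thm_welldef}
The rule $[P,\varphi,Q]\mapsto\dbl{P,\varphi,Q}$ defines a homomorphism
\[
\vartheta\colon K_0(\A,\R)\longrightarrow K_1(\LCA)_\Nen.
\]
\end{theorem}

The proof consists in evaluating a determinant functor $d\colon\LCA\to\mathsf{P}$ on $\dbl{P,\varphi,Q}$. A \emph{normalization} of $d$ is a trivialization $t^D$ of its restriction to discrete modules, together with a trivialization $t^C$ of its restriction to compact modules. One should think of the counting measure and the probability measure; the two need not agree on finite modules. Given a normalization, put
\[
\tau_P:=(t^D_P\otimes t^C_{T_P})\circ d(\Lambda_P)\colon\ d(P_\R)\longrightarrow\one.
\]

\begin{lemma}\label{lem_swindle}
Every determinant functor on $\LCA$ has a normalization.
\end{lemma}

\begin{proof}
On discrete modules $M$, Lemma \ref{lem_nine} and the first sequence in \eqref{eq_shift} give an isomorphism of determinant functors $d(M)\otimes d(\bigoplus M)\to d(\bigoplus M)$. Tensoring with $d(\bigoplus M)$ is fully faithful, so this isomorphism is $t^D_M\otimes1$ for a unique $t^D_M\colon d(M)\to\one$. For the same reason, $t^D$ is natural and compatible with exact sequences. The second sequence gives $t^C$ in the same way.
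\end{proof}

\begin{lemma}\label{lem_value}
For any normalization of $d$, we have $d_\ast\dbl{P,\varphi,Q}=\tau_Q\circ d(\varphi)\circ\tau_P^{-1}$.
\end{lemma}

\begin{proof}
By the axioms, $d$ takes finite direct sums to tensor products and permutations of summands to symmetries. By Lemma \ref{lem_nine}, each of $d(\mathrm{Yin})$ and $d(\mathrm{Yang})$ is then the tensor product of the morphisms attached to its five rows.

Apply $t^D$ to the summands $P,Q,\bigoplus P,\bigoplus Q$, and $t^C$ to the summands $T_P,T_Q,\prod T_P,\prod T_Q$. This identifies the determinant of the middle term with $d(P_\R)$, and those of the outer terms with $\one$. The order of the summands does not matter here, since the symmetry is natural and is trivial when one factor is $\one$. So the identifications are the same for $\mathrm{Yin}$ and $\mathrm{Yang}$.

Each of the eight rows without $P_\R$ is trivialized entirely by $t^D$ or entirely by $t^C$, and therefore contributes the identity of $\one$. The remaining Yin row is $\Lambda_P$, and contributes $\tau_P$. The remaining Yang row is isomorphic to $\Lambda_Q$ via $(1,\varphi,1)$, and contributes $\tau_Q\circ d(\varphi)$. Thus we obtain the automorphism $\tau_P^{-1}\circ\tau_Q\circ d(\varphi)$ of $d(P_\R)$. Conjugate it by $\tau_P$.
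\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_welldef}]
Normalize the universal determinant functor $u$. Since $u_\ast$ is injective, it suffices to check (A) and (B) for the elements $\tau_Q\circ u(\varphi)\circ\tau_P^{-1}$. Relation (B) is the cancellation of $\tau_Q$.

For (A), note that $\Lambda_P$ is an exact sequence of exact functors of $P$. By Lemma \ref{lem_nine}, $\tau$ is therefore a trivialization of $P\mapsto u(P_\R)$. So the two exact sequences in (A) identify $\tau_P$ with $\tau_{P'}\otimes\tau_{P''}$, and $\tau_Q$ with $\tau_{Q'}\otimes\tau_{Q''}$. By naturality they identify $u(\varphi)$ with $u(\varphi')\otimes u(\varphi'')$. This gives (A).
\end{proof}

\section{Proof of bijectivity}

\subsection{Recollections on compactly generated modules}

We use four classical facts about LCA groups; see \cite[\S\S2--3]{Mo}.
\begin{enumerate}
\item[(a)] Pontryagin duality $G\mapsto G^\vee$ is exact, and characters separate points.
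\item[(b)] A compactly generated group is isomorphic to $\R^a\oplus\Z^b\oplus C$ with $C$ compact.
\item[(c)] Compact generation passes to closed subgroups, Hausdorff quotients and extensions.
\item[(d)] A continuous homomorphism from a closed subgroup to $\R$ extends continuously to the whole group.
\end{enumerate}

Let $\CG\subset\LCA$ be the exact subcategory of modules which are compactly generated as groups. Its discrete objects form $\fg(\A)$. For $U\in\CG$ define
\[
U_\R:=\operatorname{Hom}_\R(\operatorname{Hom}_{\mathrm{cts}}(U,\R),\R)\qquad\text{and}\qquad bU:=\bigl((U^\vee)_{\mathrm{discrete}}\bigr)^\vee,
\]
with $\A$ acting by functoriality. By (b) and (d), $U\mapsto U_\R$ is an exact functor to $\fg(A_\R)$. It is the usual base change on $\fg(\A)$, the identity on $\fg(A_\R)$, and zero on compact modules. By (a), the \emph{Bohr compactification} $U\mapsto bU$ is an exact functor to compact modules.

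\begin{lemma}\label{lem_bohr}
The two evaluation maps give an exact sequence
\[
U\into U_\R\oplus bU\onto cU
\]
of exact functors $\CG\to\LCA$, in which $cU$ is compact.
\end{lemma}

\begin{proof}
In terms of (b), the map $U\to U_\R$ is the obvious map $\R^a\oplus\Z^b\oplus C\to\R^{a+b}$. It is proper and has cocompact image. As $bU$ is compact, the map $U\to U_\R\oplus bU$ has the same two properties. It is also injective, since $U\to bU$ is injective by (a). Hence it is a closed embedding with compact cokernel $cU$. The functor $c$ is exact by the $(3\times3)$-lemma \cite[Corollary 3.6]{Bu}.
\end{proof}

For $M\in\LCA$, let $\mathcal{U}(M)$ be the set of open, compactly generated submodules. It is nonempty: if $K$ is a compact neighbourhood of $0$ and $a_1=1,a_2,\dots,a_n$ generate $\A$ additively, then the subgroup generated by $Ka_1\cup\dots\cup Ka_n$ belongs to it. It is closed under finite sums, hence directed.

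Let $\Sigma\colon M'\into M\onto M''$ be exact and let $U\subseteq M$ be an open submodule. Then $U':=U\cap M'$ is open in $M'$, the image $U''$ of $U$ is open in $M''$, and
\[
\Sigma_U\colon\quad U'\into U\onto U''
\]
is exact. If $U\in\mathcal{U}(M)$, then $U'\in\mathcal{U}(M')$ and $U''\in\mathcal{U}(M'')$ by (c).

\subsection{Haar functors}\label{sect_haar}

We first describe how a determinant is restricted to an open submodule.

\begin{lemma}\label{lem_restrict}
Let $\mathsf{C}$ be $\CG$ or $\LCA$. Let $f$ be a determinant functor on $\mathsf{C}$, with a trivialization $t$ on the discrete objects of $\mathsf{C}$. For an open submodule $U$ of $M\in\mathsf{C}$, define
\[
\rho_{M,U}\colon\ f(M)\longrightarrow f(U)\otimes f(M/U)\xrightarrow{1\otimes t}f(U).
\]
Then, for open submodules $U\subseteq W\subseteq M$ and exact sequences $\Sigma\colon M'\into M\onto M''$,
\begin{align}
\rho_{W,U}\circ\rho_{M,W}&=\rho_{M,U},\label{eq_trans}\\
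(\rho_{M',U'}\otimes\rho_{M'',U''})\circ f(\Sigma)&=f(\Sigma_U)\circ\rho_{M,U}.\label{eq_compat}
\end{align}
\end{lemma}

\begin{proof}
By associativity and the compatibility of $t$ with $W/U\into M/U\onto M/W$, both sides of \eqref{eq_trans} equal
\[
f(M)\longrightarrow f(U)\otimes f(W/U)\otimes f(M/W)\xrightarrow{1\otimes t\otimes t}f(U).
\]
For \eqref{eq_compat}, apply Lemma \ref{lem_nine} to the diagram with rows $\Sigma_U$, $\Sigma$ and $M'/U'\into M/U\onto M''/U''$. Since $t$ is compatible with the last row, both sides equal
\[
f(M)\longrightarrow f(U')\otimes f(U'')\otimes f(M'/U')\otimes f(M''/U'')\xrightarrow{1\otimes1\otimes t\otimes t}f(U')\otimes f(U'').\qedhere
\]
\end{proof}

\begin{definition}
A \emph{Haar datum} $(e,t)$ with values in $\mathsf{P}$ is a determinant functor $e\colon\fg(A_\R)\to\mathsf{P}$, together with a trivialization $t$ of the determinant functor $N\mapsto e(N_\R)$ on $\fg(\A)$.
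\end{definition}

Given a Haar datum, apply Lemma \ref{lem_restrict} to $f(U):=e(U_\R)$ on $\CG$. Let $M\in\LCA$. By \eqref{eq_trans}, the maps $\rho_{W,U}$ form an inverse system of isomorphisms over the directed set $\mathcal{U}(M)$. Therefore the limit
\[
h(M):=\varprojlim_{U\in\mathcal{U}(M)}e(U_\R)
\]
exists in $\mathsf{P}$, and each projection $p_U\colon h(M)\to f(U)$ is an isomorphism. It is functorial in isomorphisms of $M$. For an exact sequence $\Sigma$ with middle term $M$, choose $U\in\mathcal{U}(M)$ and set
\[
h(\Sigma):=(p_{U'}\otimes p_{U''})^{-1}\circ f(\Sigma_U)\circ p_U.
\]
This does not change when $U$ is enlarged to $W\in\mathcal{U}(M)$, by \eqref{eq_compat} applied to $\Sigma_W$. So it is independent of $U$, and hence natural in $\Sigma$.

The axioms for $h$ follow from those for $f$. Given $M_1\into M_2\into M_3$, choose $U_3\in\mathcal{U}(M_3)$ and put $U_i:=U_3\cap M_i$. Each of the four exact sequences involved induces the submodules $U_i\subseteq M_i$ and $U_j/U_i\subseteq M_j/M_i$ on its terms. So associativity reduces to that of $f$ for $U_1\into U_2\into U_3$. For commutativity, choose a submodule of $M_1\oplus M_2$ of the form $U_1\oplus U_2$.

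We call the determinant functor $h\colon\LCA\to\mathsf{P}$ the \emph{Haar functor} of $(e,t)$. By construction, isomorphic data have isomorphic Haar functors. For a symmetric monoidal functor $G$ on $\mathsf{P}$, the datum $(Ge,Gt)$ has Haar functor $G\circ h$.

\subsection{Proof}

\begin{theorem}\label{thm_iso}
If $\A$ is regular, the homomorphism $\vartheta$ of Theorem \ref{thm_welldef} is bijective.
\end{theorem}

We need three lemmata. Regularity enters only in the last.

\begin{lemma}\label{lem_all}
Every determinant functor $d$ on $\LCA$ is isomorphic to a Haar functor.
\end{lemma}

\begin{proof}
Choose a normalization of $d$, and let $e$ be the restriction of $d$ to $\fg(A_\R)$. Lemmata \ref{lem_nine} and \ref{lem_bohr}, together with $t^C$, give an isomorphism of determinant functors on $\CG$,
\[
\beta_U\colon\ e(U_\R)\cong d(U_\R)\otimes d(bU)\cong d(U_\R\oplus bU)\cong d(U)\otimes d(cU)\cong d(U).
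\]
Put $t_N:=t^D_N\circ\beta_N$ for $N\in\fg(\A)$, and let $h$ be the Haar functor of $(e,t)$. Via $\beta$ we have $h(M)=\varprojlim d(U)$, where the transition maps are those of Lemma \ref{lem_restrict} for $(d,t^D)$. For this pair the lemma applies on all of $\LCA$. By \eqref{eq_trans}, the maps $\rho_{M,U}\colon d(M)\to d(U)$ define a natural isomorphism $d(M)\to h(M)$. By \eqref{eq_compat}, it is compatible with exact sequences.
\end{proof}

\begin{lemma}\label{lem_haarvalue}
The Haar functor $h$ of a datum $(e,t)$ satisfies
\[
h_\ast\vartheta[P,\varphi,Q]=t_Q\circ e(\varphi)\circ t_P^{-1}.
\]
\end{lemma}

\begin{proof}
On $\CG$, the choice $U=M$ identifies $h$ with the determinant functor $M\mapsto e(M_\R)$. For compact $M$ we have $M_\R=0$, so this gives a trivialization $t^C$. On discrete modules, the choice $U=0$ gives a trivialization $t^D$. Under our identification, $t^D_P=\rho_{P,0}=t_P$. The functor $(-)_\R$ takes $\Lambda_P$ to $P_\R\overset{1}{\into}P_\R\onto0$, so $h(\Lambda_P)$ is the identity. Thus $\tau_P=t_P$, and Lemma \ref{lem_value} gives the claim.
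\end{proof}

\begin{lemma}\label{lem_universal}
There is a Haar datum $(e,t)$, with values in a Picard groupoid $\mathsf{Q}$ and with Haar functor $h$, such that:
\begin{enumerate}
\item every Haar datum is isomorphic to $(Ge,Gt)$ for some symmetric monoidal functor $G$ on $\mathsf{Q}$;
\item if $\A$ is regular, then $h_\ast\circ\vartheta\colon K_0(\A,\R)\to\pi_1\mathsf{Q}$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V_\A:=V(\fg(\A))$ and $V_\R:=V(\fg(A_\R))$. Base change gives a symmetric monoidal functor $F\colon V_\A\to V_\R$ and an isomorphism of determinant functors $u(N_\R)\cong Fu(N)$.

Let $\mathsf{Q}$ be the cokernel of $F$. This is the following Picard groupoid \cite{KV,Vi}. Its objects are those of $V_\R$. A morphism $X\to Y$ is a pair
\[
(L,g),\qquad L\in V_\A,\quad g\colon X\to Y\otimes FL,
\]
where $(L,g)$ is identified with $(L',(1\otimes F\lambda)\circ g)$ for every $\lambda\colon L\to L'$. Composition and tensor product are formed by tensoring the objects $L$. Taking $L=\one$ gives a symmetric monoidal functor $V_\R\to\mathsf{Q}$. Let $e$ be its composite with $u$, and set
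\[
t_N:=\bigl(u(N),\ u(N_\R)\cong\one\otimes Fu(N)\bigr)\colon\ e(N_\R)\longrightarrow\one.
\]
The identification of pairs makes $t$ natural and, taking $\lambda=u(\Sigma)$, compatible with exact sequences.

(1) Let $(e',t')$ be a Haar datum with values in $\mathsf{P}$. By Theorem \ref{thm_deligne}(1), we have $e'\cong E\circ u$ for a symmetric monoidal functor $E\colon V_\R\to\mathsf{P}$, and $t'$ comes from a monoidal isomorphism $\varepsilon\colon EF\to\one$. Define $G(X):=E(X)$ and $G(L,g):=(1\otimes\varepsilon_L)\circ E(g)$. Then $(Ge,Gt)\cong(e',t')$.

(2) An element of $\pi_1\mathsf{Q}$ is the class of a pair $(L,\,g\colon\one\to FL)$. Sending it to $-[L]$, we get a sequence
\[
\pi_1V_\A\longrightarrow\pi_1V_\R\longrightarrow\pi_1\mathsf{Q}\longrightarrow\pi_0V_\A\longrightarrow\pi_0V_\R.
\]
It is exact. Indeed, $(\one,g)$ is trivial if and only if $g$ comes from $\pi_1V_\A$; a pair $(L,g)$ is equivalent to some $(\one,g')$ if and only if $L\cong\one$; and $L$ occurs in a pair if and only if $FL\cong\one$.

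As $\A$ is regular, the resolution theorem \cite[\S4]{Qu} says that $K_i(\A)\to K_i(\fg(\A))$ is bijective. So Theorem \ref{thm_deligne}(2) identifies the first and last arrows of our sequence with those of \eqref{eq_swan}. By Lemma \ref{lem_haarvalue}, $h_\ast\vartheta[\A^n,\varphi,\A^n]$ is a conjugate of $e(\varphi)$, and hence is the image of $\varphi\in K_1(A_\R)$. By the same lemma, $h_\ast\vartheta[P,\varphi,Q]$ is a pair with $-[L]=[P]-[Q]$. Thus $h_\ast\circ\vartheta$ completes a morphism from \eqref{eq_swan} to our sequence, and the Five Lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_iso}]
Let $h$ be as in Lemma \ref{lem_universal}. By Lemma \ref{lem_all} and Lemma \ref{lem_universal}(1), the universal determinant functor $u$ of $\LCA$ is isomorphic to $G\circ h$ for some $G$. Since $u_\ast=\pi_1(G)\circ h_\ast$ is injective, so is $h_\ast$. But $h_\ast\circ\vartheta$ is bijective. Hence $h_\ast$ is bijective, and so is $\vartheta$.
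\end{proof}

\begin{remark}[The inverse map]
Conjecture 2 of \cite{B2} asks, among other things, for a recipe which turns a double exact sequence into a Bass--Swan generator. For regular $\A$, one can be read off from the functor $h$ of Lemma \ref{lem_universal}.

Let $\ell$ have terms $M',M,M''$, Yin sequence $\Sigma_1$ and Yang sequence $\Sigma_2$. Choose $U\in\mathcal{U}(M)$, and let $U_i'\subseteq M'$ and $U_i''\subseteq M''$ be the submodules induced by $\Sigma_i$. Put
\[
W':=U_1'+U_2',\qquad W'':=U_1''+U_2'',\qquad N_i:=W'/U_i'\oplus W''/U_i''\ \in\ \fg(\A).
\]
Apply $(-)_\R$ to $(\Sigma_i)_U$ and to the sequences defining the two summands of $N_i$, and choose $A_\R$-linear splittings. This gives isomorphisms
\[
\alpha_i\colon U_\R\oplus(N_i)_\R\longrightarrow W'_\R\oplus W''_\R.
\]
By the definition of $h$, the projections $p_U,p_{W'},p_{W''}$ turn $h(\Sigma_i)$ into $e(\alpha_i)\circ(1\otimes t_{N_i})^{-1}$. Choose an $A_\R$-module $Z$ with $Z\oplus U_\R\cong A_\R^n$. Comparison with Lemma \ref{lem_haarvalue} gives
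\[
\vartheta^{-1}(\ell)=[\,\A^n\oplus N_2,\ 1_Z\oplus\alpha_1^{-1}\alpha_2,\ \A^n\oplus N_1\,].
\]
Here a triple $[X,\psi,Y]$ with $X,Y\in\fg(\A)$ stands for the generator $[P_{\mathrm{ev}}\oplus Q_{\mathrm{odd}},\ \psi\oplus1,\ Q_{\mathrm{ev}}\oplus P_{\mathrm{odd}}]$, where $P_\bullet\to X$ and $Q_\bullet\to Y$ are finite projective resolutions. The isomorphisms $(P_{\mathrm{ev}})_\R\cong X_\R\oplus(P_{\mathrm{odd}})_\R$ and $(Q_{\mathrm{ev}})_\R\cong Y_\R\oplus(Q_{\mathrm{odd}})_\R$ needed to form $\psi\oplus1$ come from splitting the resolutions over $A_\R$. They respect $t$, because $t$ is compatible with exact sequences. So $h_\ast\circ\vartheta$ sends this generator to $t_Y\circ e(\psi)\circ t_X^{-1}$, as required.
\end{remark}

\begin{thebibliography}{MTW15}

\bibitem[Bra18]{B2} O. Braunling, \emph{On the relative $K$-group in the ETNC, Part II}, arXiv:1811.03047.

\bibitem[Bra19a]{B1} O. Braunling, \emph{On the relative $K$-group in the ETNC}, New York J. Math. \textbf{25} (2019), 1112--1177.

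\bibitem[Bra19b]{B3} O. Braunling, \emph{On the relative $K$-group in the ETNC, Part III}, arXiv:1910.00448.

\bibitem[Bra25]{B4} O. Braunling, \emph{Without real vector spaces all regulators are rational}, arXiv:2510.10816.

\bibitem[BHR20]{BHR} O. Braunling, R. Henrard and A.-C. van Roosmalen, \emph{$K$-theory of locally compact modules over orders}, arXiv:2006.10878.

\bibitem[B\"uh10]{Bu} T. B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem[BF01]{BF} D. Burns and M. Flach, \emph{Tamagawa numbers for motives with (non-commutative) coefficients}, Doc. Math. \textbf{6} (2001), 501--570.

\bibitem[Cla17]{Cl} D. Clausen, \emph{A $K$-theoretic approach to Artin maps}, arXiv:1703.07842.

\bibitem[Del87]{De} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. \textbf{67} (1987), 93--177.

\bibitem[HS07]{HS} N. Hoffmann and M. Spitzweck, \emph{Homological algebra with locally compact abelian groups}, Adv. Math. \textbf{212} (2007), 504--524.

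\bibitem[Kap01]{Ka} M. Kapranov, \emph{Semiinfinite symmetric powers}, arXiv:math/0107089.

\bibitem[KV00]{KV} S. Kasangian and E. M. Vitale, \emph{Factorization systems for symmetric cat-groups}, Theory Appl. Categ. \textbf{7} (2000), 47--70.

\bibitem[Mos67]{Mo} M. Moskowitz, \emph{Homological algebra in locally compact abelian groups}, Trans. Amer. Math. Soc. \textbf{127} (1967), 361--404.

\bibitem[MT08]{MT} F. Muro and A. Tonks, \emph{On $K_1$ of a Waldhausen category}, in: $K$-theory and noncommutative geometry, Eur. Math. Soc., Z\"urich, 2008, 91--115.

\bibitem[MTW15]{MTW} F. Muro, A. Tonks and M. Witte, \emph{On determinant functors and $K$-theory}, Publ. Mat. \textbf{59} (2015), 137--233.

\bibitem[Nen98]{Ne} A. Nenashev, \emph{$K_1$ by generators and relations}, J. Pure Appl. Algebra \textbf{131} (1998), 195--212.

\bibitem[Qui73]{Qu} D. Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

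\bibitem[Swa68]{Sw} R. G. Swan, \emph{Algebraic $K$-theory}, Lecture Notes in Math. \textbf{76}, Springer, 1968.

\bibitem[Vit02]{Vi} E. M. Vitale, \emph{A Picard--Brauer exact sequence of categorical groups}, J. Pure Appl. Algebra \textbf{175} (2002), 383--408.

\end{thebibliography}
\end{document}
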